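# The Scaling Function of the S=1/2 Ferromagnetic Heisenberg Chain to All Orders in the Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free energy and the magnetization $m$ of the $S=1/2$ ferromagnetic Heisenberg chain have complete asymptotic expansions in $t^{1/2}$, where $t=T/J$, at fixed $x=Jh/4T^2$. Each coefficient is a polynomial in $x$, in the ground-state energy of a quantum rotor, and in its derivatives. The expansions may be differentiated in $h$ any number of times, also at $h=0$. A parametric form of the free energy expansion is uniform for $0\le h/J\le t^{1+\gamma}$, for any $\gamma>0$. If $F$ is the classical scaling function and $m_*=1-\zeta(1/2)\sqrt{2t/\pi}$, then $m=m_*F(m_*^2x)+O(t^{3/2})$, and we also find the $t^{3/2}$ term in closed form. The string hypothesis is not used.

## 1. Introduction

Numerical solutions of the Bethe Ansatz integral equations suggested that the ferromagnetic Heisenberg chain has low-temperature series in $T^{1/2}$ [1]. Takahashi's modified spin wave theory gave closed forms for three coefficients of the susceptibility [2]. Nakamura and Takahashi [3] solved the equations of the quantum transfer matrix [4] numerically in a field and fitted the first coefficients for $S=1/2$. They proposed that, for every spin, the magnetization tends to the classical function $F(x)=\frac23x-\frac{44}{135}x^3+\cdots$ of $x=S^2Jh/T^2$.

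Later, Takahashi, Nakamura and Sachdev expressed $F$ through the ground state of a quantum rotor [5]; see also [6]. Spin wave corrections were computed in [7] and, to three loops for $h\gg T^2/J$, in [8]. None of these works controls the error for the quantum chain. Napiórkowski and Seiringer [9] proved the leading $T^{3/2}$ term of the zero-field free energy for every $S$. In the scaling regime the field enters only at the next order. The quantum transfer matrix method has been made rigorous at high temperatures [10].

Here we obtain all orders for $S=1/2$. The Hamiltonian is

$$\mathcal H=-J\sum_{i=1}^N\left(\mathbf S_i\cdot\mathbf S_{i+1}-\tfrac14\right)-2h\sum_{i=1}^NS_i^z,\qquad J>0. \tag{1.1}$$

The free energy, the magnetization and the susceptibilities are

$$f=-\lim_{N\to\infty}\frac TN\ln{\rm Tr}\,e^{-\mathcal H/T},\qquad m=-\frac{\partial f}{\partial h}=\chi_1h+\chi_3h^3+\cdots . \tag{1.2}$$

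We use the variables

$$t=\frac TJ,\quad b=\frac1{2t},\quad \varepsilon=b^{-1/2},\quad \mu=\frac hT,\quad x=\frac{b\mu}2,\quad p(\mu)=-\frac fT. \tag{1.3}$$

Note that $|p'|\le1$.

The results are stated in §2. In §3 we prove them and compare them with the fits of [3]. The proof constructs an approximate solution of the Bethe Ansatz functional relation and bounds its error by a maximum principle. In §4 we summarize. The first coefficients are calculated in the Appendix.

## 2. The Scaling Function and Its Corrections

### 2.1 The Classical Limit

Let $\mathcal L=\partial_s(1-s^2)\partial_s$ be the Legendre operator on $[-1,1]$. Let $E(y)$ be the lowest eigenvalue of the rotor Hamiltonian $-\mathcal L-ys$. It is real analytic, and $|E'|\le1$. The classical scaling function is [5]

$$F(x)=-E'(2x),\qquad E(y)=-\frac{y^2}6+\frac{11y^4}{1080}+\cdots . \tag{2.1}$$

For $y\ge0$ put

$$\kappa=\varepsilon^2y,\qquad \nu=\varepsilon\,(E(y)+y). \tag{2.2}$$

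We give weight 1 to $\varepsilon$ and $\nu$, and weight 2 to $\kappa$. By Lemma 4 below, a monomial of weight $k$ is $O((\varepsilon+\sqrt\kappa)^k)$.

### 2.2 The Expansion to All Orders

**Theorem 1.** There are formal power series $\mathcal P$ and $\mathcal R=1+\cdots$ in $(\varepsilon,\kappa,\nu)$, given by the recursion of §3.4, with the following property. Let $\mathcal P_K$ and $\mathcal R_K$ be their parts of weight at most $K$. For every $K$ and every $\gamma>0$,

$$p(\kappa\mathcal R_K)=\mathcal P_K+O\big((\varepsilon+\sqrt\kappa)^{K+1}\big)\qquad(\varepsilon\to0), \tag{2.3}$$

uniformly for $0\le\kappa\le\varepsilon^\gamma$.

This is an equation of state parametrized by $y$. Since $\gamma$ is arbitrary, it covers the scaling window $h\sim T^2/J$ and the crossover to the spin wave regime, up to $h/J=t^{1+\gamma}$.

**Theorem 2.** Uniformly for bounded $x\ge0$,

$$\frac fJ\sim\sum_{j\ge3}t^{j/2}f_j(x),\qquad m\sim\sum_{j\ge0}t^{j/2}F_j(x). \tag{2.4}$$

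Each coefficient is a polynomial in $x$, $E(2x)$ and the derivatives of $E$ at $2x$. The expansions may be differentiated any number of times in $x$, including at $x=0$. In particular, every $\chi_{2k+1}$ has a complete expansion. With

$$m_*=1-\zeta(\tfrac12)\sqrt{\frac{2t}\pi},\qquad c=\frac{\zeta(3/2)}{6\pi^{3/2}},\qquad k_0=\frac{21}8-\frac{3\pi}4,$$

$$\Xi(y)=(k_0+2E)\,yE'-\tfrac32E\,(k_0+E)+y^2,$$

the first terms are

$$m=m_*F(m_*^2x)-c\,(2t)^{3/2}\,\Xi'(2x)+O(t^2), \tag{2.5}$$

$$\frac{f(T,0)}J=-\frac{\zeta(3/2)}{\sqrt{2\pi}}t^{3/2}+t^2+\frac{14\zeta(1/2)+\zeta(5/2)}{8\sqrt{2\pi}}t^{5/2}+O(t^3). \tag{2.6}$$

Inserting (2.1) in (2.5) gives

$$\chi_1=\frac{m_*^3-c\,(6-k_0/2)(2t)^{3/2}+O(t^2)}{6Jt^2}, \tag{2.7}$$

$$\chi_3=-\frac{11m_*^7+\frac52c\,(30+11k_0)(2t)^{3/2}+O(t^2)}{2160J^3t^6}. \tag{2.8}$$

## 3. The Derivation by the Bethe Ansatz

We assume that $b$ is large, and we write $\mathcal D=\{{\rm Re}\,v\ge1/2\}$. Constants $C$ do not depend on $\varepsilon$, on the field, or on the Trotter number.

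### 3.1 The Quantum Transfer Matrix

Let $M$ be even, with $u=b/2M<1/2$. On $(\mathbb C^2)^{\otimes2M}$ define

$$\mathcal T(v)={\rm tr}_0\;e^{\mu\sigma_0^z}\prod_{j=1}^M(P_{0,2j-1}+u+v)\,(P_{0,2j}+u-v)^{t_{2j}}.$$

Here $P$ exchanges two spins, and $t_{2j}$ is transposition in the factor $2j$. After a rotation of the even sites, this is the twisted XXX transfer matrix with inhomogeneities $-u$ and $1+u$. Thus the matrices $\mathcal T(v)$ commute.

We work in the sector of zero staggered spin. For $-u<v<u$, $\mathcal T(v)$ is a six-vertex transfer matrix with positive weights, so it is primitive in this sector. Its Perron eigenvalue is a polynomial $\Lambda(v)$, analytic in real $\mu$. It is even in $\mu$ by spin reversal. It is even in $v$ because transposition and a cyclic relabelling turn $\mathcal T(v)$ into a matrix similar to $\mathcal T(-v)$. Put

$$p_M=\ln\Lambda(0)-2M\ln(1+u).$$

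**Lemma 1.** $p_M\to p$ as $M\to\infty$.

*Proof.* Let $\mathcal T_0$ be $\mathcal T(0)$ at $u=0$. It has rank one and is supported in our sector. Put

$$Z_N={\rm Tr}\,\mathcal T_0\,[\mathcal T(0)/(1+u)^{2M}]^{N-1}.$$

Then $N^{-1}\ln Z_N\to p_M$ as $N\to\infty$. Read row by row, $Z_N$ is a Trotter product, which tends as $M\to\infty$ to the partition function of the open $N$-site chain.

Expand each vertex as a crossing, with probability $u/(1+u)$, or a turn. Then $\mathcal T_0$ is a column of turns. A configuration consists of oriented loops, and a loop passing the twist $k$ times has weight $2\cosh k\mu$. Changing one vertex joins two loops or splits one, so it changes the weight by a factor of at most 2.

The number $n$ of crossings in a column is binomial with mean at most $b$. Hence $\mathbb E\,2^{\pm n}\in[e^{-b},e^b]$. Replacing one column by $\mathcal T_0$ therefore gives

$$|\ln Z_{N+N'}-\ln Z_N-\ln Z_{N'}|\le b.$$

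It follows that $|N^{-1}\ln Z_N-p_M|\le b/N$. Let $M\to\infty$ and then $N\to\infty$. ∎

We use the following theorem on the twisted XXX chain [11]. Let $\mu\neq0$ and $W(v)=[v^2-(\frac12+u)^2]^M$. For each eigenvalue $\Lambda$ in our sector there are monic polynomials $Q,\bar Q$ of degree $M$ such that $A=e^{\mu v}Q$ and $B=e^{-\mu v}\bar Q$ satisfy

$$A(v+\tfrac12)B(v-\tfrac12)-A(v-\tfrac12)B(v+\tfrac12)=2\sinh\mu\;W(v), \tag{3.1}$$

$$A(v+1)B(v-1)-A(v-1)B(v+1)=2\sinh\mu\;\Lambda(v). \tag{3.2}$$

Consequently both $A$ and $B$ solve

$$\Lambda(v)A(v)=W(v-\tfrac12)A(v+1)+W(v+\tfrac12)A(v-1). \tag{3.3}$$

For every real $\mu$, a solution of (3.3) of the form $e^{\mu v}\times$(polynomial of degree $\le M$) is unique up to a factor. Indeed, the Casoratian of two such solutions, divided by $W$, is periodic. It also equals $e^{2\mu v}$ times a rational function vanishing at infinity, so it is zero.

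For the Perron eigenvalue, uniqueness shows that $Q$ is analytic in $\mu\ne0$. It also shows that $B(v)=A(-v)$, and that $\mu\to-\mu$ sends $Q(v)$ to $Q(-v)$.

**Lemma 2.** For $\mu>0$ all zeros of $Q$ have negative real part, and $|Q(v)|\le|v+u|^M$ on $\mathcal D$.

*Proof.* As $\mu\to\infty$, $e^{-\mu}\mathcal T(v)$ tends to a triangular matrix with largest diagonal entry $[(1+u)^2-v^2]^M$. The polynomial solutions of the limit of (3.3) are the multiples of $(v+u)^M$. So the zeros tend to $-u$.

Now decrease $\mu$, and suppose that a zero $v_0$ first reaches the imaginary axis at some $\mu>0$. Then $|Q(v_0-1)|\le|Q(v_0+1)|\ne0$ and $|W(v_0-\frac12)|=|W(v_0+\frac12)|\ne0$. This contradicts (3.3) at $v_0$.

Thus $|Q(-v)|\le|Q(v)|$ for ${\rm Re}\,v\ge0$. Equation (3.1) on the imaginary axis gives the stated bound on $\partial\mathcal D$, and the maximum principle extends it to $\mathcal D$. ∎

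### 3.2 A Comparison Principle

Fix $\mu>0$ and put $\omega(v)=\big(\frac{v-u}{v+u}\big)^M$. As $M\to\infty$, $\omega(v)\to e^{-b/v}$ uniformly on $\mathcal D$.

Let $a,g$ be continuous on $\mathcal D$, analytic inside, and real on the real axis. We call the pair *admissible* if $\ln|a\,e^{-\mu v}|$ is bounded, $\sup|g|<1$, and

$$g(v)-g(v+1)=\frac{\omega(v)}{a(v)a(v+1)}. \tag{3.4}$$

To such a pair we attach $\tau=\ln[\,|a|^2(1-|g|^2)\,]$. By Lemma 2 and (3.1), the *exact pair*

$$a=\frac{A(v)}{\sqrt{2\sinh\mu}\,(v+u)^M},\qquad g=\frac{A(-v)}{A(v)}$$

is admissible and has $\tau=0$ on $\partial\mathcal D$. By (3.2) it has $\tau(1)=p_M$.

**Lemma 3.** Every admissible pair satisfies $|p_M-\tau(1)|\le\sup_{\partial\mathcal D}|\tau|$.

*Proof.* For $n\ge1$ put

$$T_n(v)=a(\tfrac n2+v)\,a(\tfrac n2-v)\,\big[1-g(\tfrac n2+v)\,g(\tfrac n2-v)\big],\qquad \tau_n(\lambda)=\tau(\tfrac n2+i\lambda).$$

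Then $T_n(i\lambda)=e^{\tau_n(\lambda)}$. For $n\ge2$, expanding the products and using (3.4) gives the fusion relation (cf. [12])

$$T_n(i\lambda+\tfrac12)\,T_n(i\lambda-\tfrac12)=e^{\tau_{n+1}+\tau_{n-1}}+\big|\omega(\tfrac{n-1}2+i\lambda)\big|^2 .$$

The function $\ln|T_n|$ is bounded and harmonic in the strip $|{\rm Re}\,v|<1/2$. Poisson's formula therefore gives

$$\tau_n=\frac1{2\cosh\pi\lambda}*\ln\big(e^{\tau_{n+1}+\tau_{n-1}}+|\omega|^2\big).$$

The kernel has mass $1/2$. Let $\Delta_n$ be the supremum distance between $\tau_n$ and the same function for the exact pair. Then $2\Delta_n\le\Delta_{n+1}+\Delta_{n-1}$. The sequence $\Delta_n$ is bounded, because $\tau_n-n\mu$ is bounded for both pairs. A bounded convex sequence is nonincreasing, so $\Delta_2\le\Delta_1$. ∎

It now suffices to construct an admissible pair whose boundary values of $\tau$ are small.

### 3.3 The Rotor Solution

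Let $y>0$. Let $\psi$ be the rotor ground state, normalized by $\psi(1)=1$, and put $r=\psi(-1)>0$ and $\psi_k=\varepsilon^k\psi^{(k)}(1)$. Differentiating the eigenvalue equation at $s=1$ gives

$$2(k+1)\psi_{k+1}=\big(\nu-k(k+1)\varepsilon\big)\psi_k+k\kappa\,\psi_{k-1}. \tag{3.5}$$

So $\psi_k$ is a polynomial of weight $k$.

**Lemma 4.** We have $0\le\nu\le\sqrt{2\kappa}$, $\;r\le1/(1+y)$, and $0\le\varepsilon^k\psi^{(k)}(s)\le(2\kappa)^{k/2}$ on $[-1,1]$.

*Proof.* The trial functions $1$ and $e^{s\sqrt{y/2}}$ give $0\le E+y\le\min(y,\sqrt{2y})$.

We have $\mathcal L(1+s)^k=2k^2(1+s)^{k-1}-k(k+1)(1+s)^k$. Hence, for $\sigma>0$, both $e^{\sigma\mathcal L}$ and multiplication by $e^{\sigma ys}$ preserve the closed cone in $L^2$ generated by the powers $(1+s)^k$. By the Trotter formula, $\psi$ lies in this cone. So all derivatives of $\psi$ are nonnegative, and each is largest at $s=1$. The bound on them follows from (3.5) by induction.

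Finally, the equation at $s=-1$ gives $2\psi'(-1)=(y-E)r\ge yr$. Convexity then gives $1\ge r(1+y)$. ∎

For $z\neq0$ define

$$U(z)=e^{\kappa z/\varepsilon}\int_{-1}^1e^{s/2\varepsilon z}\psi(s)\,ds,\qquad V(z)=\frac{U(z)-rU(-z)}{2\varepsilon(1-r^2)}. \tag{3.6}$$

Two integrations by parts in the eigenvalue equation show that $U(\pm z)$, and hence $V(\pm z)$, solve

$$\varepsilon^2V''=\Big(\kappa^2+\frac{\varepsilon\nu-\kappa}{z^2}+\frac1{4z^4}\Big)V. \tag{3.7}$$

**Lemma 5.** (a) For $0<|z|<(8\kappa)^{-1/2}$,

$$V(z)=z\exp\Big(\frac1{2\varepsilon z}+\frac{\kappa z}\varepsilon+\varphi(z)\Big),\qquad e^{\varphi(z)}=\sum_{k\ge0}\psi_k(-2z)^k. \tag{3.8}$$

(b) For ${\rm Re}\,z\ge0$ and $z\ne0$, we have $U(z)\ne0$ and

$$\frac{|U(z)|}{2\varepsilon(1+r)}\le|V(z)|\le\frac{|U(z)|}{2\varepsilon(1-r)} .$$

*Proof.* (a) Repeated integration by parts converges by Lemma 4. It gives $U=2\varepsilon(V_++rV_-)$, where $V_+$ is the right side of (3.8) and $V_-=-ze^{-1/2\varepsilon z}(1+O(z))$. The two exponentials are independent over the functions meromorphic at $0$, so each term solves (3.7). The power series in such a solution is determined by its first coefficient. Hence $V_-(z)=V_+(-z)$, and $V=V_+$.

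(b) We follow Pólya's argument [13]. Put $\hat\psi(\xi)=\int e^{s\xi}\psi\,ds$. Then

$$\xi e^{-\xi}\hat\psi(\xi)=1-re^{-2\xi}-\int e^{(s-1)\xi}\psi'\,ds,\qquad r+\int\psi'\,ds=1 .$$

Since $\psi'\ge0$, $\hat\psi$ has no zero in ${\rm Re}\,\xi\ge0$. The ratio $\hat\psi(-\xi)/\hat\psi(\xi)$ is bounded there and has modulus one on the boundary. Hence $|U(-z)|\le|U(z)|$, and (b) follows from (3.6). ∎

We also need

$$D(z,\sigma)=V(z+\varepsilon\sigma)V(-z)-V(z)V(-z-\varepsilon\sigma).$$

As a function of $\sigma$, it solves (3.7) at the point $z+\varepsilon\sigma$, with $D=0$ and $\partial_\sigma D=1$ at $\sigma=0$. The value 1 of the Wronskian is read off from (3.8) as $z\to0$. Therefore $D$ is given by a function analytic in $(1/z,\sigma,\varepsilon,\kappa,\nu)$ for $|\varepsilon\sigma/z|<1$. Its term of weight zero is $2z^2\sinh(\sigma/2z^2)$.

By (3.5), the series (3.8) solves (3.7) identically in $\varepsilon,\kappa,\nu$. So the same combination of formal series is the Taylor series of $D$.

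### 3.4 The Formal Solution

In this subsection, *series* means formal power series in $(\varepsilon,\kappa,\nu)$. Put $z=\varepsilon v$ and $z_\pm=z\pm\varepsilon/2$. The Trotter limit of (3.1) suggests the equation

$$\mathcal Q(z_+)\mathcal Q(-z_-)-\mathcal Q(z_-)\mathcal Q(-z_+)=e^{\theta_b/2},\qquad\theta_b=\frac1{\varepsilon^2/4-z^2}. \tag{3.9}$$

We write

$$\mathcal Q=\exp\Big(\frac1{2\varepsilon z}+\frac{\mu z}\varepsilon+\ell(z)\Big),\qquad L(z)=\frac\mu2+\ell(z_+),\qquad\Phi(\theta)=-\ln(1-e^{-\theta}).$$

Then (3.9) becomes

$$\begin{gathered}L(z)+L(-z)=\Phi(\theta),\\ \theta=2\mu+\theta_b+L(z)-L(z-\varepsilon)+L(-z)-L(-z-\varepsilon).\end{gathered} \tag{3.10}$$

At each order this is a Wiener–Hopf problem. Let $\Sigma=\{|\arg z|<3\pi/4\}$ and $\mathcal X=\{|z|>1/2\}$. All functions below are symmetric under complex conjugation.

Let $\mathcal A$ be the algebra of functions analytic on $\Sigma\cup\mathcal X$, with at most a pole at infinity, whose derivatives of all orders are bounded near $0$ in closed subsectors of $\Sigma$. Call a function *flat* if it is $O(z^n)$ for every $n$ as $z\to0$ in closed subsectors of $\Sigma\cap(-\Sigma)$.

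**Lemma 6.** Let $\phi$ be even and analytic on $(\Sigma\cap(-\Sigma))\cup\mathcal X$, with at most a pole at infinity. Suppose that near $0$ it is the sum of a flat function and an analytic function. For each odd polynomial $\Pi$, there is exactly one $L\in\mathcal A$ such that $L(z)+L(-z)=\phi$ and the Laurent series of $L$ at infinity has odd polynomial part $\Pi$. For ${\rm Re}\,z>0$,

$$L(z)=\Pi(z)+\frac1{2\pi}\,{\rm f.p.}\!\int_{-\infty}^\infty\frac{z\,\phi(i\lambda)}{z^2+\lambda^2}\,d\lambda, \tag{3.11}$$

where f.p. denotes the finite part at infinity.

*Proof.* For a polynomial $\phi$ the integral term is $\phi/2$, so we may assume $\phi(\infty)=0$. The integral is then a Cauchy integral along the imaginary axis, and Plemelj's formula gives the equation.

Deform the path to a closed contour made of two radial segments, at angles just inside $\pm3\pi/4$, and an arc of radius just above $1/2$ through the negative axis. This continues the integral to $\Sigma\cup\mathcal X$, and it vanishes at infinity. Its derivatives are bounded near $0$: the flat part absorbs any negative power, and for the analytic part the contour can be moved off the origin.

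The difference of two solutions extends to an odd entire function with at most a pole at infinity. It has no polynomial part, so it vanishes. ∎

At weight zero, $\theta=\theta_0=-z^{-2}$. We take $L_0$ from (3.11), with $\phi=\Phi(\theta_0)$ and $\Pi=0$. Lemma 6, applied to $\Phi(\theta_0)-\ln(\frac14-z^2)$, shows that $L_0-\ln(z+\frac12)\in\mathcal A$.

At higher weights we fix $\Pi$ by matching to the rotor, as in the method of comparison equations [14]. On $\mathcal X$ write $\ell=\ln z+\ell_e+\ell_o$, where the subscripts denote even and odd parts. We seek an odd series $\eta(z)$ whose coefficients are analytic on $\mathcal X$ and vanish at infinity. Define

$$\frac1{w(z)}=\frac1z+\varepsilon\eta(z),\qquad\mathcal R=\lim_{z\to\infty}\frac{w(z)}z,\qquad\mu=\kappa\mathcal R .$$

The matching condition is

$$\ell_o(z)=\tfrac12\eta(z)+\kappa\,\frac{w-\mathcal Rz}\varepsilon+\varphi_o(w). \tag{3.12}$$

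Here $(w-\mathcal Rz)/\varepsilon$ is a series, and $\varphi$ has positive weight and coefficients polynomial in its argument.

Equations (3.10) and (3.12) are solved together by induction. Suppose that $L$ and $\eta$ are known below weight $k\ge1$.

- The weight-$k$ part of $\Phi(\theta)$ is then known. Each of its terms contains a derivative of $\Phi$ at $\theta_0$, so it is flat and Lemma 6 applies.
- The weight-$k$ parts of the last two terms of (3.12) are also known. Exactly one choice of $\Pi$ makes the polynomial parts of the two sides agree.
- The remaining part of (3.12) defines $\eta$ at weight $k$.

This determines $L$, $\eta$ and $\mathcal R$. Expanding the coefficients of $L$ in Taylor series at $0$, we define

$$\mathcal P=\mu+2L(\varepsilon/2). \tag{3.13}$$

Next define the even series $\ln\alpha=\ell_e+\ln(z/w)-\varphi_e(w)$. By (3.8) and (3.12), $\mathcal Q(z)=\alpha(z)V(w(z))$ on $\mathcal X$. Hence (3.9) reads

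$$\alpha(z_+)\,\alpha(z_-)\;D\Big(w(z_-),\frac{w(z_+)-w(z_-)}\varepsilon\Big)=e^{\theta_b/2}. \tag{3.14}$$

The coefficients of $\theta_b$ and $\ln D$ are analytic on $\mathcal X\cup\{\infty\}$, since $2z^2\sinh(1/2z^2)$ has no zero there. By induction on the weight, **the coefficients of $\ln\alpha$ are analytic at infinity**. This is what allows the solution to be continued to large $z$.

### 3.5 The Error Estimate

We now prove Theorem 1. Fix $\gamma$ and $n=K+1$, and suppose first that $\varepsilon^{n+2}\le\kappa\le\varepsilon^\gamma$. Truncate $L$, $\eta$ and $\ln\alpha$ at a large weight $K'$. Define $w$, $\mathcal R$ and $\mu$ exactly from the truncated $\eta$. From now on $V$ is the true function (3.6).

Call a quantity *negligible* if it is uniformly $O(\varepsilon^q)$, where $q\to\infty$ as $K'\to\infty$. We write $\simeq$ for equality up to such a quantity. Remainders of weight above $K'$ are negligible, and they remain so after multiplication by fixed powers of $1/\varepsilon$, $1/\mu$ or $1/y$. Throughout, $v\in\mathcal D$ and $z=\varepsilon v$.

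We construct pairs $(a_j,g_j)$ in two regions and check that

$$|a_j|^2(1-|g_j|^2)\simeq1\quad\text{on }\partial\mathcal D, \tag{3.15}$$

$$g_j(v)-g_j(v+1)\simeq\frac{e^{-b/v}}{a_j(v)a_j(v+1)}. \tag{3.16}$$

*The inner region $|z|\le4$.* Let $\mathcal O=\{{\rm Re}(b/v)\ge\varepsilon^{-1/2}\}$, and put

$$a_1(v)=e^{\mu(v-1/2)+L(z_-)},\qquad g_1(v)=\begin{cases}e^{-b/v}a_1(-v)/a_1(v),&v\notin\mathcal O,\\0,&v\in\mathcal O.\end{cases}$$

Outside $\mathcal O$ we have $\varepsilon/2\le{\rm Re}\,z<\varepsilon^{1/2}|z|^2$. So $|z|>\varepsilon^{1/4}/2$, and $z$ lies within a small angle of the imaginary axis. Thus $a_1(-v)$ is defined and bounded there. Also $1/a_1$ is bounded in the whole region, and $a_1$ is bounded on $\partial\mathcal D$.

Let $\mathcal E(z)=e^{L(z)+L(-z)}(1-e^{-\theta})$. In the range just described, Taylor's theorem and (3.10) give $\mathcal E(z_\pm)\simeq1$. The estimate is uniform because every negative power of $z$ is multiplied by a factor $O(e^{-1/C|z|^2})$.

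Outside $\mathcal O$, the left side of (3.15) equals $\mathcal E(z_-)$, and the ratio of the two sides of (3.16) equals $\mathcal E(z_+)$. If $v$ or $v+1$ lies in $\mathcal O$, every term of (3.16) is exponentially small. On $\partial\mathcal D\cap\mathcal O$ we have $|z|\le\varepsilon^{1/4}$, and (3.15) holds because $L(z)+L(-z)$ has flat coefficients.

*The outer region $|z|\ge2$.* Put

$$a_2(v)=e^{-b/2v}\alpha(z)V(w(z)),\qquad g_2(v)=\frac{V(-w(z))}{V(w(z))}.$$

The function $\eta$ is imaginary on the imaginary axis and Lipschitz in $1/z$. Hence ${\rm Re}(1/w)=(1+O(\varepsilon))\,{\rm Re}(1/z)>0$.

Lemma 5(b) now shows that $a_2\ne0$. Since $\kappa w/\varepsilon-\mu v\to0$ at infinity, $\ln|a_2e^{-\mu v}|$ is bounded for each fixed $\varepsilon$. On $\partial\mathcal D$, both ${\rm Re}(w/\varepsilon)$ and ${\rm Re}(1/\varepsilon w)$ are bounded, so

$$|a_2|\le C\varepsilon^{-1}(1+1/y)\quad\text{on }\partial\mathcal D.$$

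Also, $g_2\to-r$ as ${\rm Re}\,v\to\infty$.

The ratio of the two sides of (3.14) is analytic in $(1/z,\varepsilon,\kappa,\nu)$ near $\{|1/z|\le1\}\times\{0\}$, and it equals 1 through weight $K'$. This proves (3.15). It also proves (3.16), here with a negligible *relative* error.

*Joining the regions.* On $2\le|z|\le4$, the series (3.8) converges geometrically by Lemma 4. The formal identity $\mathcal Q=\alpha V(w)$ therefore gives $a_1/a_2\simeq1$ and $g_1\simeq g_2$.

Let $\chi$ be a smooth radial cutoff, equal to 1 for $|z|\le5/2$ and to 0 for $|z|\ge7/2$. Let $a^\sharp$ equal $a_1$ for $|z|\le5/2$ and $a_2e^{\chi\ln(a_1/a_2)}$ elsewhere. Then $\bar\partial\ln a^\sharp$ is negligible and supported in $|z|\le4$. Its Cauchy transform $\beta$, taken over $\mathcal D$, is continuous and negligible. So $a=a^\sharp e^{-\beta}$ is analytic, and $a/a_j\simeq1$ in each region.

By (3.15), $|a|\ge1/2$ on $\partial\mathcal D$. The maximum principle for the bounded function $e^{\mu v}/a$ gives

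$$|a(v)|\ge\tfrac12e^{\mu({\rm Re}\,v-1/2)}. \tag{3.17}$$

We can thus solve (3.4) exactly by

$$g(v)=-r+\sum_{k\ge0}\frac{\omega(v+k)}{a(v+k)\,a(v+k+1)}.$$

For fixed $\varepsilon$, take $M$ so large that $\omega\simeq e^{-b/v}$. Sum (3.16) along $v,v+1,\dots$. At most $C/\varepsilon$ steps lie in the inner region, and (3.17) bounds the sum of the outer errors by a negligible multiple of $1/\mu$. Hence $g\simeq g_j$ in each region.

On $\partial\mathcal D$, $|a|$ is bounded by a fixed power of $1/\varepsilon$. So (3.15) gives $\tau\simeq0$ and $\sup|g|<1$ there. The maximum principle extends the last bound to $\mathcal D$, and $(a,g)$ is admissible.

Since $1\in\mathcal O$, we have $g(1)\simeq0$. Lemmas 3 and 1 yield

$$p(\mu)\simeq2\ln a_1(1)=\mu+2L(\varepsilon/2)\simeq\mathcal P_{K'}.$$

Choose $K'\ge K$ so that the error is $O(\varepsilon^n)$. The same bound holds for $0\le y<\varepsilon^n$, because $|p'|\le1$ and $|E'|\le1$. Dropping the terms of weight above $K$, and using $|p'|\le1$ again, proves (2.3). ∎

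### 3.6 The Derivatives with Respect to the Field

To differentiate the expansion at $h=0$, we need a disc of analyticity whose radius is a power of $T$.

**Lemma 7.** The function $p$ is analytic in $|\mu|<b^{-10}/C$, and $|p(\mu)-p(0)|\le1$ there.

*Proof.* By Vitali's theorem it is enough to prove this for $p_M$, uniformly in $M$.

*The zeros at $\mu=0$.* Let $v_j$ be the zeros of $Q$. Lemma 2 at $v=b$ gives $\prod_j(1+|v_j|^2/b^2)\le e$, so $\sum|v_j|^2\le2b^2$. Thus (3.3) has a monic solution also at $\mu=0$. By uniqueness, $Q=Q_0+\mu Q_1+\cdots$ is analytic there, with $Q_0$ even and $Q_1$ odd. From now on $v_j$ denotes the zeros of $Q_0$. They are imaginary, by Lemma 2 and evenness.

Differentiating $|Q(-v)/Q(v)|\le1$ at $\mu=0$ shows that ${\rm Re}(Q_1/Q_0)\ge0$ for ${\rm Re}\,v>0$. So $Q_1/Q_0$ has only simple poles, with positive residues. With $G=v+Q_1/Q_0$, equation (3.1) becomes

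$$W(v)=Q_0(v+\tfrac12)\,Q_0(v-\tfrac12)\,\big[G(v+\tfrac12)-G(v-\tfrac12)\big].$$

Since $W(v_j+\frac12)\ne0$, each $v_j$ is a simple zero and is a pole of $G$, with residue $\rho_j>0$. Comparing the coefficients of $v^{2M-2}$ gives

$$\sum\rho_j=\sum|v_j|^2+Mu(1+u)\le3b^2 .$$

*The Jacobian.* By (3.3), the zeros $\tilde v_j$ of $Q$ obey $\mathcal B_j(\tilde v)-\mathcal B_j(v)=-2\mu$, where

$$\mathcal B_j(v)=M\ln\frac{(v_j+u)(v_j-1-u)}{(v_j-u)(v_j+1+u)}+\sum_k\ln\frac{1+v_j-v_k}{1-v_j+v_k}.$$

Put $\mathsf k(v)=2/(1-v^2)$. The Jacobian at $\mu=0$ is $\mathsf G_{jk}=\delta_{jk}Y_j-\mathsf k(v_j-v_k)$, with

$$Y_j=\frac b{u^2-v_j^2}-\frac{2M(1+u)}{(1+u)^2-v_j^2}+\sum_k\mathsf k(v_j-v_k).$$

Its off-diagonal entries are negative. Since $d\tilde v_j/d\mu=-\rho_j$ at $\mu=0$, we have $(\mathsf G\rho)_j=2$ for all $j$. Use the norm $\|\xi\|=\max|\xi_j|/\rho_j$. Looking at a maximizing index gives

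$$\max_j|(\mathsf G\xi)_j|\ge2\|\xi\|. \tag{3.18}$$

Put $n_j=|v_j\pm u|\le Cb$. Expand $\mathsf k(v_j-v_k)$ to second order in $v_k$, and use $\sum v_k=0$ and $2Mu=b$. This gives $Y_j=b/n_j^2+O(b^2)$. Also $Y_j\rho_j\le2+2\sum\rho_k$. Hence $\rho_j\le Cb^3n_j^2$.

*Continuation in $\mu$.* On the ball $\|\tilde v-v\|\le b^{-4}/C$ we have $|\tilde v_j-v_j|\le\min(n_j/2,1/8)$. There the second derivative of $\mathcal B_j$ in a direction $\xi$ is

$$\xi_j^2\,\frac{d}{d\tilde v_j}\Big[\frac b{u^2-\tilde v_j^2}-\frac{2M(1+u)}{(1+u)^2-\tilde v_j^2}\Big]+\sum_k\mathsf k'(\tilde v_j-\tilde v_k)(\xi_j-\xi_k)^2 .$$

The first term in the bracket contributes at most $Cb\rho_j^2n_j^{-3}\|\xi\|^2\le Cb^8\|\xi\|^2$. The other terms with $\xi_j^2$ have total coefficient $O(b^2)$, by the same cancellation as in $Y_j$. The rest is at most $C(\sum\rho_k)^2\|\xi\|^2$.

The second derivative is thus $O(b^8\|\xi\|^2)$. By (3.18) and the contraction principle, the zeros continue analytically to $|\mu|\le b^{-8}/C$, with $\|\tilde v-v\|\le2|\mu|$.

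In this disc $\ln[Q(\pm1)/Q_0(1)]=O(b^2|\mu|)$. Equation (3.2) then gives $|\Lambda(0)|\le Cb^2Q_0(1)^2$. At $\mu=0$ it gives $\Lambda(0)=2G(1)Q_0(1)^2\ge2Q_0(1)^2$. By Schwarz's lemma, $\Lambda(0)$ changes by at most half of its value on $|\mu|\le b^{-10}/C$. ∎

*Proof of Theorem 2.* For bounded $y$, a term of weight $k$ is $\varepsilon^k$ times a polynomial in $y$ and $E(y)$. Solve $2x=y\mathcal R_K$ for $y$ by the implicit function theorem, and expand (2.3) in $\varepsilon$. This gives the expansion of $f$ with coefficients of the stated form.

The Lee–Yang theorem for the Heisenberg ferromagnet [15] states that the zeros of the partition function in $e^{2\mu}$ lie on the unit circle. Hence $p'$ is analytic for ${\rm Re}\,\mu>0$ and is bounded by $\coth{\rm Re}\,\mu$. Together with Lemma 7 and Cauchy's estimates, this gives

$$|p^{(k)}(\mu)|\le C_k\,b^{10k}\qquad(k\ge1,\ 0\le\mu\le1).$$

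Let $R(x)$ be the remainder of the expansion of $p$ after the term $\varepsilon^n$. On a fixed interval, $R=O(\varepsilon^{n+1})$, while $R^{(k+1)}$ is bounded by a power of $1/\varepsilon$ that does not depend on $n$. Apply

$$\sup|R^{(k)}|\le C\big(d^{-k}\sup|R|+d\,\sup|R^{(k+1)}|\big).$$

Choose $d$ to be a high power of $\varepsilon$, and then take $n$ large. This makes $R^{(k)}$ smaller than any prescribed power of $\varepsilon$, which justifies termwise differentiation. Formulas (2.5) and (2.6) are derived in the Appendix. ∎

### 3.7 Comparison with the Earlier Numerical Results

The table sets the values of (2.6)–(2.8) beside the least-squares fits reported in [3]. The last fitted coefficient of $\chi_1$ is taken from the caption of their Fig. 3.

| Quantity | Source | $1$ | $t^{1/2}$ | $t$ | $t^{3/2}$ |
|---|---|---|---|---|---|
| $Jt^2\chi_1$ | (2.7) | $1/6$ | 0.582597 | 0.678839 | 0.04745 |
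| | [3] | $1/6$ | 0.5826 | 0.678 | 0.04 |
| $-J^3t^6\chi_3$ | (2.8) | 0.005093 | 0.04154 | 0.1452 | 0.2904 |
| | [3] | 0.00504 | 0.0431 | 0.13 | – |
| $f(T,0)/Jt^{3/2}$ | (2.6) | −1.04219 | 1 | −0.95265 | not evaluated |
| | [3] | −1.04218 | 1.00 | −0.94 | 0.9 |

The first three coefficients of $\chi_1$ are those predicted by modified spin wave theory [2].

## 4. Summary and Discussion

For $S=1/2$, the scaling law of Nakamura and Takahashi is the first term of a complete asymptotic series in $t^{1/2}$. No logarithms occur at any order. The single function $E(y)$ determines the field dependence of every coefficient.

Through relative order $t$, quantum fluctuations only rescale the magnetization by $m_*$ and the scaling variable by $m_*^2$. At order $t^{3/2}$ the shape of the curve changes. Indeed $\Xi'(y)\sim3y$ for large $y$, whereas $F$ and $xF'$ are bounded. The resulting term $-3c\,\varepsilon^3y$ agrees with the term linear in $\mu$ in the small-$\mu$ expansion of the free magnon magnetization.

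The proof uses integrability, so it does not cover the chain (1.1) with $S\ge1$. We make no claim that the series converge.

## Appendix: The First Coefficients

Here $y$ and $E$ are independent variables, and all series are ordered in powers of $\varepsilon$. We absorb the linear terms, writing $L,\ell,\varphi$ for $L+\mu z/\varepsilon$, $\ell+\mu z/\varepsilon$ and $\varphi+\kappa z/\varepsilon$. Then $L(z)=\ell(z_+)$ and $\mathcal P=2L(\varepsilon/2)$. The term $2\mu$ drops out of (3.10), and (3.12) reads $\ell_o=\eta/2+\varphi_o(w)$. From (3.5),

$$\varphi(z)=-\varepsilon Ez-\varepsilon^2Ez^2+\varepsilon^3\varphi_3z^3+O(\varepsilon^4),\qquad\varphi_3=\tfrac13(E^2-y^2)-2E .$$

At infinity write $\ell=\ln z+\sum_j\ell_jz^j$. The positive powers come only from $\varphi(w)$, so $\ell_j=O(\varepsilon^j)$ for $j\ge1$.

Let $\langle X\rangle=\frac1{2\pi}{\rm f.p.}\int X(i\lambda)\,d\lambda$, and let $[X]$ be the coefficient of $1/z$ at infinity. Closing the contour on the right gives $\langle X\rangle=[X]/2$ for $X\in\mathcal A$. In particular, $[L]=\langle\phi\rangle$ in Lemma 6. For functions of $\theta_0$,

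$$I_s\equiv\langle\theta_0^s\Phi\rangle=\frac{\Gamma(s-\frac12)\,\zeta(s+\frac12)}{2\pi},\qquad\Big\langle\theta_0^s\frac{dX}{d\theta_0}\Big\rangle=(\tfrac32-s)\langle\theta_0^{s-1}X\rangle .$$

Thus $m_*=1+I_0\varepsilon$. The functional equation of $\zeta$ gives $c=-I_{-1}=I_1/3\pi$.

*Order zero.* Near $0$ and near infinity, respectively,

$$L_0=I_1z-I_2z^3+\cdots,\qquad L_0=\ln z+\frac{I_0}z-\frac1{4z^2}+\frac c{z^3}+\cdots .$$

*Order one.* Put $q=L_0'$ and $\bar q(z)=q(-z)$. Differentiating the equation of order zero gives $\Phi'=z^3(q-\bar q)/2$. Also $\theta_1=q+\bar q$, so $\Phi'\theta_1=z^3(q^2-\bar q^2)/2$. The required odd polynomial part is $-Ez$. Hence

$$L_1=\tfrac12z^3q^2-(E+\tfrac12)z .$$

*Order two.* We have

$$\theta_2=\tfrac12\big(z^3(q^2+\bar q^2)\big)'-(2E+1)-\tfrac12(q-\bar q)'-\tfrac14z^{-4}.$$

Using $d/d\theta_0=(z^3/2)\,d/dz$ and $\Phi'-\Phi'''=3\Phi'^2-2\Phi'^3$, we obtain

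$$\Phi'\theta_2+\tfrac12\Phi''\theta_1^2=\tfrac16\big(z^6(q^3-\bar q^3)\big)'+H,$$

$$H=\frac13\frac d{d\theta_0}\big(\theta_0^3(\Phi'-\Phi''')\big)-\big(2E+1+\tfrac14\theta_0^2\big)\Phi' .$$

The required odd polynomial part is $2I_0Ez$, and that of $\frac16(z^6q^3)'$ is $-I_0z$. So $L_2$ equals $\frac16(z^6q^3)'+(2E+1)I_0z$ plus the integral (3.11) of $H$. The moments of $H$ are

$$\langle H\rangle=c\,(\tfrac12k_0+3E),\qquad\langle\theta_0H\rangle=\tfrac18I_2-(E+\tfrac9{16})I_0 .$$

Expanding $2L(\varepsilon/2)$ gives

$$\mathcal P=I_1\varepsilon-(E+\tfrac12)\varepsilon^2+\big((E+\tfrac7{16})I_0-\tfrac18I_2\big)\varepsilon^3+O(\varepsilon^4).$$

At $y=E=0$ this is (2.6). Expanding instead at infinity gives

$$\ell_{-1}=I_0+\tfrac12I_0^2\varepsilon+c\,(\tfrac12k_0+3E)\varepsilon^2+O(\varepsilon^3),$$

$$\ell_{-2}=-\tfrac14-3c\varepsilon+O(\varepsilon^2),\qquad\ell_{-3}=c+O(\varepsilon).$$

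Since $w=\mathcal Rz-2c\varepsilon/z+\cdots$, the matching condition gives $[\eta]=2\ell_{-1}-4cE\varepsilon^2+O(\varepsilon^3)$. Therefore

$$\frac1{\mathcal R}=1+\varepsilon[\eta]=m_*^2+c\,(k_0+2E)\varepsilon^3+O(\varepsilon^4), \tag{A.1}$$

$$\ell_1=-\varepsilon E\mathcal R-6c\varphi_3\varepsilon^4+O(\varepsilon^5),\qquad\ell_2=-\varepsilon^2E+O(\varepsilon^3),\qquad\ell_3=\varepsilon^3\varphi_3+O(\varepsilon^4).$$

*The field dependence through order five.* An identity supplies two more orders. Let $d$ be the differential in $(y,E)$, and let $\mathcal N=\varepsilon\partial_\varepsilon+z\partial_z$. The operator $\mathcal N$ commutes with shifts by $\varepsilon$, and $\mathcal N\theta_b=-2\theta_b$. With $\phi=L(z)+L(-z)=\Phi(\theta)$, the chain rule gives

$$d\phi\;\mathcal N\theta=\mathcal N\phi\;d\theta.$$

Apply $\langle\cdot\rangle$. The products of a function of $z$ with a function of $-z$ cancel, because $\langle\cdot\rangle$ is invariant under shifts and reflection. The other products reduce to residues, and we obtain

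$$\langle\theta_b\,d\phi\rangle=[\,dL\,\sinh(\varepsilon\partial_z)\,\mathcal NL\,].$$

By shift invariance, $L$ may be replaced by $\ell$ on the right. Equation (3.11) at $z=\varepsilon/2$ gives $d\mathcal P=2\,d\Pi(\varepsilon/2)+\varepsilon\langle\theta_b\,d\phi\rangle$. Hence

$$d\mathcal P=\sum_{j\ge1}\varepsilon^jd\ell_j+\varepsilon^2\sum_jj\,d\ell_j\,(j-\varepsilon\partial_\varepsilon)\ell_{-j}+O(\varepsilon^6).$$

Only four indices contribute to this order:

- $j=1$ gives $-\varepsilon^2dE/m_*+c\varepsilon^5\big((\tfrac32k_0+7E)\,dE-6\,d\varphi_3\big)$.
- $j=2$ gives $6c\varepsilon^5dE$.
- $j=3$ gives $9c\varepsilon^5d\varphi_3$.
- $j=-1$ gives $-6c\varepsilon^5E\,dE$.

Their sum integrates to

$$\mathcal P=\mathcal P|_{y=E=0}-\frac{\varepsilon^2E}{m_*}+c\varepsilon^5\big(\tfrac32E(k_0+E)-y^2\big)+O(\varepsilon^6). \tag{A.2}$$

Finally set $E=E(y)$ and $X=2m_*^2x$. By (A.1), $y=X+c\,(k_0+2E)X\varepsilon^3+O(\varepsilon^4)$. Then (A.2) becomes

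$$p(\mu)-p(0)=-\frac{\varepsilon^2}{m_*}E(X)-c\,\varepsilon^5\,\Xi(X)+O(\varepsilon^6).$$

Applying $\partial_\mu=m_*^2\varepsilon^{-2}\partial_X$ gives (2.5).
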